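# Short Proofs of Near-Optimality for Single-Source Personalized PageRank

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single-source Personalized PageRank query with relative error (SSPPR-R) asks for a constant-factor estimate of every score $\pi(s,t)\ge\delta$ in a directed graph with $n$ nodes and $m$ edges. Jiang, Liu, Luo and Xiao proved that it requires $\Omega(\min\{m,\log(1/\delta)/\delta\})$ queries and can be answered in time $O(\min\{\log(1/\delta)/\delta,\ m+n\log n\log\frac{\log n}{m\delta}\})$. These bounds match when $m=\Omega(n\log^2 n)$ and $1/\delta\le\mathrm{poly}(n)$. We give short, self-contained proofs of both. The lower bound reduces to estimating the column sums of a matrix with independent entries, and one choice of parameters covers all densities and thresholds. The upper bound comes from a forward push algorithm that pushes each node at most once. Its error is controlled by one moment bound and Jensen's inequality. The same column-sum lemma also gives the lower bound $\Omega(\min\{m,n\log n/\delta\})$ for single-target queries.

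## 1 Introduction

An *$\alpha$-decay random walk* on a directed graph stops at its current node with probability $\alpha$, and otherwise moves to a uniformly random out-neighbor. The *Personalized PageRank* (PPR) score $\pi(s,t)$ is the probability that such a walk from $s$ stops at $t$. Estimating all the large scores of one source is a basic operation in search and recommendation.

Jiang, Liu, Luo and Xiao [11] determined the complexity of this problem up to a constant factor on all but very sparse graphs. Their lower bound and their sharpest upper bound both have long proofs. This paper proves both bounds again, with the same parameters, using only elementary probability.

### 1.1 Problem Formulation

Throughout, $\alpha\in(0,1)$, $c\in(0,\frac12]$ and $p\in(0,1)$ are constants.

**Definition 1.1 (SSPPR-R).** Given a graph, a source $s$ and a threshold $\delta\in(0,1)$, output estimates $\hat\pi(s,\cdot)$. With probability at least $1-p$, they must satisfy $|\hat\pi(s,t)-\pi(s,t)|\le c\,\pi(s,t)$ for all $t$ with $\pi(s,t)\ge\delta$ simultaneously.

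**Definition 1.2 (STPPR).** The single-target query is the same, except that $t$ is given and $s$ ranges over all nodes.

### 1.2 Existing Results

**Upper Bounds.** Monte Carlo sampling [7] answers SSPPR-R in time $O(\log n/\delta)$. Combining it with forward push [1] gives $O(m\log\frac{\log n}{m\delta})$ for small $\delta$ [14]. The DistWalks algorithm of [11] takes the logarithmic factor off $m$. It fixes the estimates of heavy nodes first and uses them as sources for the remaining nodes. Its sharp analysis involves an adaptive threshold search, a case distinction on how fast the remaining mass shrinks, and a martingale whose increments are truncated and then corrected for bias.

Fixing large entries first is also the basis of the threshold decay framework of Ghadiri, Nguyen and Yang [8]. More recently, Bertram, Jensen, Thorup, Wang and Yan [3] used vertex freezing, with $O(\log n)$ pushes per node, to obtain time $O(m\log n)$ for every $\delta$.

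**Lower Bounds.** Bertram et al. [2] proved $\Omega(\min\{m,1/\delta\})$ using degree-preserving edge swaps. The additional factor $\log(1/\delta)$ is due to [11]. That proof samples a multigraph with prescribed degrees, pads it, bounds its edge multiplicity, lifts it to a simple graph, and computes the posterior of a hidden partition. Logarithmic factors that arise from solving many instances simultaneously are familiar in query complexity [4, 6].

### 1.3 Our Results and Discussion

Theorems 1.3 and 1.4 together form the main result of [11]. Write $\log^+x=\max\{0,\log x\}$.

**Theorem 1.3 [Upper bound of SSPPR-R].** *SSPPR-R can be solved in expected time*
$$O\Big(\min\Big\{\frac{\log(2/\delta)}{\delta},\ m+n\log n\,\log^+\frac{\log n}{m\delta}\Big\}\Big).$$

This bounds the running time, and hence also the number of queries. We keep three ideas from [11]: estimating nodes from heavy to light, using separate samples to select and to estimate, and tracking the error as a weighted average over rounds. Two changes remove most of the analysis. First, the sampling rate simply doubles in each round, so the cost is a geometric series. Second, we estimate by inverse sampling [9, 10], whose relative error has moment bounds independent of the quantity estimated. No truncation is then needed.

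**Theorem 1.4 [Lower bound of SSPPR-R].** *There are constants $M_0,\beta>0$, depending only on $\alpha$ and $p$, with the following property. Let $m\le n^2$ and*
$$M=\min\{m,\ \ln(1/\delta)/\delta\}\ge M_0 .$$
*Every algorithm that solves SSPPR-R on all simple graphs with at most $n$ nodes and $m$ edges makes at least $\beta M$ queries in expectation on one of them.*

For $m=O(n^2)$, apply the theorem with $\min\{m,n^2\}$. The condition $M\ge M_0$ excludes only the cases in which the bound is a constant. Some such condition is necessary: if $\delta\ge\frac{1-c}{1+c}$, then the output $\hat\pi\equiv1-c$ is correct without any query.

Our hard instance is a rectangular version of the matrix gadget that [11] uses for its additive-error lower bound. The new observation is that sparse independent entries, together with a few rows of ones, already force the logarithmic factor for relative error. The graph is simple from the start, and the proof needs no posterior calculation.

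**Theorem 1.5 [Lower bound of STPPR].** *Let $m\in\Omega(n)\cap O(n^2)$ and $\delta\le(1-\alpha)^2/18$. On simple graphs with $O(n)$ nodes and $O(m)$ edges, STPPR requires $\Omega(\min\{m,n\log n/\delta\})$ queries in expectation.*

This by-product is also a result of [11], whose proof likewise takes $\delta$ below a constant. We do not revisit the additive-error results of that paper, which already have short proofs.

## 2 Notations and Tools

**Notations.** As in [11], every node has an out-edge, so $n\le m$. A simple graph has no parallel edges but may have self-loops. Put $Q(u,v)=(1-\alpha)/d_{\rm out}(u)$ if $(u,v)$ is an edge, and $Q(u,v)=0$ otherwise. The row vector $\pi=\pi(s,\cdot)$ is the unique solution of
$$\pi(v)=\alpha\mathbf 1_{v=s}+\sum_u\pi(u)Q(u,v).\tag{1}$$

**Definition 2.1 [Arc-centric model].** A query returns a uniformly random node, the in- or out-degree of a given node, or the $i$-th in- or out-neighbor of a given node.

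Our lower bounds hold even if all node labels are known in advance. For running times, arithmetic operations and random choices have unit cost. Appendix D treats $O(\log n)$-bit words. A distribution on $n$ items can be sampled in constant time after $O(n)$ preprocessing by the alias method [13].

**Fact 2.2 [Chernoff].** If $X$ is binomial with mean $\mu\le\mu'$ and $0<\varepsilon\le1$, then
$$\Pr[X\le(1-\varepsilon)\mu]\le e^{-\varepsilon^2\mu/2},\qquad \Pr[X\ge(1+\varepsilon)\mu']\le e^{-\varepsilon^2\mu'/3}.$$

**Fact 2.3 [Ville [12]].** If $(X_j)$ is a nonnegative supermartingale with $X_0=1$, then $\Pr[\max_jX_j\ge x]\le1/x$ for all $x>0$.

**Lemma 2.4 [Inverse sampling].** (Proof in Appendix A.) *Let $T$ be the index of the $K$-th success in independent trials with success probability $\theta>0$. For every integer $\ell$ with $|\ell|\le K/2$,*
$$\mathbb E\big[(\theta T/K)^{\ell}\big]\le e^{2\ell^2/K}.$$

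## 3 Upper Bounds for SSPPR-R Queries

**The Monte Carlo Estimator.** At most $L=\min\{n,1/\delta\}$ nodes have score at least $\delta$. Run $\lceil3\ln(2L/p)/(c^2\delta)\rceil$ walks from $s$ and output the empirical frequencies. By Fact 2.2, each of those nodes fails with probability at most $p/L$, so this solves SSPPR-R.

The expected time is $O(\log(2L)/\delta)$. This gives the first bound of Theorem 1.3. It also gives the second when $\frac{\log n}{m\delta}<2$, since the time is then $O(m)$. From now on assume $\frac{\log n}{m\delta}\ge2$.

### 3.1 PushOnce

Set
$$q=\Big\lceil\frac4c\ln\frac{4n}{p}\Big\rceil,\qquad \kappa=\Big\lceil\frac{8q}{c}\Big\rceil,\qquad K=\kappa J,$$
where the number of rounds $J$ is the least positive integer satisfying
$$2^{J-1}m\delta\ge4\kappa J.\tag{2}$$
We have $\kappa=O(\log n)$, and $2^J/J\ge2^{J/2}$ for $J\ge4$. Hence $J=O(\log\frac{\log n}{m\delta})$.

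The algorithm maintains a set $U$ of *live* nodes and a residue $r(v)\ge0$ at each node. Nodes outside $U$ are *frozen*, and their estimates are final. Let $Z=\sum_{u\in U}r(u)$. A *trial* picks $u\in U$ with probability $r(u)/Z$ and runs an $\alpha$-decay walk from $u$. It *hits* $v$ if the walk stops at $v$ without ever leaving $U$.

> **Algorithm 1: PushOnce**
>
> Start with $U=V$, $r(v)=\mathbf 1_{v=s}$ and $\hat\pi=0$.
>
> For $j=0,\dots,J-1$, skipping the round if $Z=0$:
>
> 1. **Select.** Run $W_j=\lceil2^jmZ\rceil$ trials. Let $A$ be the set of nodes hit at least $K$ times.
> 2. **Measure.** Run fresh trials until every $a\in A$ has been hit $K$ times. If the $K$-th hit on $a$ occurs in trial number $T_a$, set $\hat\pi(a)=ZK/T_a$.
> 3. **Push.** Remove $A$ from $U$. For each $a\in A$ and each edge $(a,v)$, add $\hat\pi(a)Q(a,v)/\alpha$ to $r(v)$.
>
> Return $\hat\pi$.

Step 2 ends almost surely, because each selected node has positive hit probability. Nodes unreachable from $s$ receive no residue and are never hit. We leave them out of the analysis, so that $\pi>0$.

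**Completing the Estimates.** Let $U_j$ and $Z_j$ be the values of $U$ and $Z$ after $j$ rounds. For the analysis only, extend the frozen estimates to a vector $y_j$ by imposing (1) on the live nodes:
$$y_j(v)=\hat\pi(v)\quad(v\notin U_j),\qquad y_j(v)=\alpha\mathbf 1_{v=s}+\sum_u y_j(u)Q(u,v)\quad(v\in U_j).\tag{3}$$
Thus $y_0=\pi$, and $y_J$ agrees with the output on all frozen nodes.

**Lemma 3.1 [Completion].** (Proof in Appendix B.1.) *System (3) has a unique solution, and the following hold.*

1. *For a fixed live set, each $y_j(t)$ is an affine function of the frozen values with nonnegative coefficients, including the constant term.*
2. *A trial in round $j$ hits $v\in U_j$ with probability $y_j(v)/Z_j$.*
3. *$\alpha Z_j\le\sum_{v\in U_j}y_j(v)$.*

By part 1, each round multiplies $y_j(t)$ by a weighted average of $1$ and the ratios $\hat\pi(a)/y_j(a)$. Lemma 2.4 bounds the moments of these ratios, whichever nodes were selected. This yields the next lemma.

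**Lemma 3.2 [Accuracy].** (Proof in Appendix B.2.) *With probability at least $1-p/2$, we have $|y_j(t)-\pi(t)|\le c\,\pi(t)$ for all $t$ and all $0\le j\le J$.*

**Lemma 3.3 [Selection].** (Proof in Appendix B.3.) *With probability at least $1-p/2$, every round $j$ uses at most $5W_j$ trials and freezes every $v\in U_j$ with $2^jm\,y_j(v)\ge2K$.*

### 3.2 Complexity Analysis

With probability at least $1-p$, the conclusions of Lemmas 3.2 and 3.3 both hold. Assume that they do. Then $\pi/2\le y_j\le2\pi$, and so
$$v\in U_j,\ \ 1\le j\le J\quad\Longrightarrow\quad 2^{j}m\,\pi(v)<8K.\tag{4}$$

**Correctness.** By (2) and (4) with $j=J$, every node that is still live at the end has $\pi(v)<\delta$. Every other node has $\hat\pi(v)=y_J(v)$, which is accurate by Lemma 3.2.

**Number of Trials.** We have $Z_0=1$. By Lemma 3.1(3) and (4),
$$\sum_{j=1}^{J-1}2^jmZ_j\ \le\ \frac2\alpha\sum_v\ \sum_{j\ge1:\ v\in U_j}2^jm\,\pi(v)\ \le\ \frac{32nK}{\alpha},$$
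because each inner sum is geometric with ratio $2$ and has all its terms below $8K$. Since $J\le K$, the total number of trials is at most $B=5(m+34nK/\alpha)$.

**Running Time.** Halt the algorithm if it attempts more than $B$ trials. This does not affect the successful executions above. A trial takes expected time $O(1)$. Computing $Z$, building the alias table and resetting counters take $O(n)$ per round. Each edge is pushed along at most once. The expected time is therefore
$$O(B+nJ+m)=O(m+n\kappa J)=O\Big(m+n\log n\,\log\frac{\log n}{m\delta}\Big).$$
This proves Theorem 1.3. ∎

## 4 Lower Bound of SSPPR-R Query

We encode a binary matrix in a graph so that PPR scores are proportional to column sums and each query reveals at most one entry. We then show that estimating all column sums requires reading a constant fraction of the matrix.

**Hard-instance Graph Family.** Let $b\in\{0,1\}^{h\times k}$ have column sums $S_1,\dots,S_k$. The graph $G(b)$ has a source $s$, nodes $u_i,u_i'$ for $i\le h$, and nodes $x_j,x_j'$ for $j\le k$. Its edges are:

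- $s\to u_i$ for every $i$;
- $u_i\to x_j$ and $u_i'\to x_j'$ if $b_{ij}=1$;
- $u_i\to x_j'$ and $u_i'\to x_j$ if $b_{ij}=0$;
- a self-loop at every $x_j$ and $x_j'$.

The graph is simple, with $1+2h+2k$ nodes and $h+2hk+2k$ edges. No degree depends on $b$.

List each edge determined by $b_{ij}$ in position $j$ at its tail and position $i$ at its head. Then *every query can be answered by reading at most one entry of $b$*.

A walk from $s$ ends at $x_j$ exactly when it survives two steps and the second step takes it to $x_j$. Hence
$$\pi(s,x_j)=(1-\alpha)^2\,\frac{S_j}{hk}.\tag{5}$$

**Distribution.** Take integers $d\ge1$, $w\ge2$ and $k\ge2^{32d}$, and put $h=d+8dw\le9dw$. The first $d$ rows of $b$ consist of ones, which guarantees $S_j\ge d$. Every other entry is independently $1$ with probability $1/w$.

**Lemma 4.1 [Column sums].** (Proof in Appendix C.) *Suppose a randomized algorithm reads $\Lambda$ entries of this random matrix in expectation and outputs $\hat S_1,\dots,\hat S_k$. Then*
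$$\Pr\big[\,S_j/2\le\hat S_j\le3S_j/2\ \text{ for all }j\,\big]\ \le\ \frac{4\Lambda}{dwk}+e^{-\sqrt k/2}.$$

The reason is that a column which is mostly unread can still have sum at most $2d$ or at least $8d$, each with probability at least $2^{-16d}$. There are enough columns that some estimate is wrong with high probability.

**Establishing the Main Theorem.** Let $\gamma=(1-\alpha)^2/50$, and choose
$$k=\Big\lfloor\frac{\sqrt M}{3}\Big\rfloor,\qquad d=\Big\lfloor\frac{\log_2k}{32}\Big\rfloor,\qquad w=\Big\lfloor\frac{\gamma k}{d}\Big\rfloor .$$
If $M_0$ is large enough, then
$$d\ge\frac{\ln M}{50}\ge 1,\qquad w\ge2,\qquad \frac{\gamma k}{2}\le dw\le\gamma k,\qquad e^{-\sqrt k/2}\le\frac{1-p}{2}.$$
In particular, $h\le9\gamma k\le k/5$ and $hk\le\gamma M$. So $G(b)$ has at most $3k\le n$ nodes and at most $9k^2\le m$ edges.

Next, $\delta M\le\ln M$. This is clear if $M\le1/\delta$, and otherwise $\delta M\le\ln(1/\delta)\le\ln M$. By (5), every target is therefore above the threshold:
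$$\pi(s,x_j)\ \ge\ \frac{(1-\alpha)^2d}{\gamma M}\ =\ \frac{50d}{M}\ \ge\ \frac{\ln M}{M}\ \ge\ \delta .$$

Since $c\le\frac12$, rescaling the output of an SSPPR-R algorithm by (5) estimates all column sums as in Lemma 4.1, with probability at least $1-p$. Its expected number of queries on a random $G(b)$ is thus at least
$$\frac{(1-p)\,dwk}{8}\ \ge\ \frac{(1-p)\gamma k^2}{16}\ =\ \Omega(M).$$
Some fixed $b$ attains at least this expectation. This proves Theorem 1.4. ∎

## 5 Lower Bound of STPPR Query

Reverse all edges of $G(b)$ and rename $s$ as $t$. Remove the old self-loops, and put self-loops at $t$ and at every $u_i'$. Each query still reveals at most one entry, and now $\pi(x_j,t)=(1-\alpha)^2S_j/h$. For large $n$, use the same distribution with
$$k=n,\qquad d=\min\Big\{\Big\lfloor\frac{\log_2n}{32}\Big\rfloor,\Big\lceil\frac mn\Big\rceil\Big\},\qquad w=\max\Big\{2,\Big\lfloor\min\Big\{\frac{m}{nd},\frac{(1-\alpha)^2}{9\delta}\Big\}\Big\rfloor\Big\}.$$
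Then $h=O(m/n)$, so the graph has $O(n)$ nodes and $O(m)$ edges. Also $\pi(x_j,t)\ge(1-\alpha)^2/(9w)\ge\delta$.

Lemma 4.1 gives a lower bound of $\Omega(dwn)=\Omega(\min\{m,nd/\delta\})$. Either $nd\ge m$ or $d=\Omega(\log n)$, and Theorem 1.5 follows in both cases. ∎

## 6 Conclusion

When $m=\Omega(n\log^2n)$ and $1/\delta\le\mathrm{poly}(n)$, the second bound of Theorem 1.3 is $O(m)$. Together with Theorem 1.4, this recovers the optimality theorem of [11]: in this range, for $\delta$ below a constant, SSPPR-R has complexity $\Theta(\min\{m,\log(1/\delta)/\delta\})$. Our proofs leave the same gap for sparser graphs as the original ones.

## References

1. R. Andersen, F. Chung, K. Lang. Local graph partitioning using PageRank vectors. FOCS 2006.
2. C. Bertram, M. V. Jensen, M. Thorup, H. Wang, S. Yan. Estimating random-walk probabilities in directed graphs. arXiv:2504.16481.
3. C. Bertram, M. V. Jensen, M. Thorup, H. Wang, S. Yan. Instance-optimality of single-pair Personalized PageRank. arXiv:2611.12198.
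4. E. Blais, J. Brody. Optimal separation and strong direct sum for randomized query complexity. CCC 2019. arXiv:1908.01020.
5. W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. I. Wiley, 1968.
6. U. Feige, P. Raghavan, D. Peleg, E. Upfal. Computing with noisy information. *SIAM J. Comput.* 23, 1994.
7. D. Fogaras, B. Rácz, K. Csalogány, T. Sarlós. Towards scaling fully personalized PageRank: algorithms, lower bounds, and experiments. *Internet Math.* 2, 2005.
8. M. Ghadiri, H.-A. Nguyen, J. Yang. Entrywise approximation for matrix inversion and linear systems. arXiv:2504.19054.
9. J. B. S. Haldane. On a method of estimating frequencies. *Biometrika* 33, 222–225, 1945.
10. M. Huber. An unbiased estimate for the mean of a {0,1} random variable with relative error distribution independent of the mean. arXiv:1309.5413.
11. X. Jiang, H. Liu, S. Luo, X. Xiao. Near-optimality for single-source Personalized PageRank. *Proc. ACM Manag. Data* 4(2) (PODS), Article 110, 2026. arXiv:2507.14462.
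12. J. Ville. *Étude critique de la notion de collectif*. Gauthier-Villars, 1939.
13. M. D. Vose. A linear algorithm for generating random numbers with a given distribution. *IEEE Trans. Softw. Eng.* 17, 1991.
14. H. Wu, J. Gan, Z. Wei, R. Zhang. Unifying the global and local approaches: an efficient power iteration with forward push. SIGMOD 2021.

## A Proof of Lemma 2.4

This is a standard factorial-moment calculation for the negative binomial law [5],
$$f_K(t)=\Pr[T=t]=\binom{t-1}{K-1}\theta^K(1-\theta)^{t-K},\qquad t\ge K.$$
For either sign of $\ell$, we have $t^\ell\le(t+\ell-1)!/(t-1)!$. Therefore
$$(\theta t)^\ell f_K(t)\ \le\ \frac{(K+\ell-1)!}{(K-1)!}\,f_{K+\ell}(t+\ell).$$
Summing over $t\ge K$ gives
$$\mathbb E[(\theta T/K)^\ell]\le\frac{(K+\ell-1)!}{(K-1)!\,K^\ell}.$$
The right side equals $\prod_{i=0}^{\ell-1}(1+i/K)$ if $\ell\ge0$, and $\prod_{i=1}^{|\ell|}(1-i/K)^{-1}$ if $\ell<0$. Since $|\ell|\le K/2$, each of the $|\ell|$ factors is at most $e^{2|\ell|/K}$. ∎

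## B Proofs for the Upper Bound

### B.1 Proof of Lemma 3.1

Write $U=U_j$, and let $Q_U$ be the restriction of $Q$ to $U\times U$. The Push step maintains
$$\alpha r(v)=\alpha\mathbf 1_{v=s}+\sum_{a\notin U}\hat\pi(a)Q(a,v).$$
On $U$, system (3) therefore reads $y_j=\alpha r+y_jQ_U$. The row sums of $Q_U$ are at most $1-\alpha$, so its unique solution is
$$y_j=\alpha\,r\sum_{i\ge0}Q_U^{\,i}\qquad\text{on }U.$$

Part 1 follows from these two displays. Part 2 holds because $\alpha Q_U^{\,i}(u,v)$ is the probability that a walk from $u$ stays in $U$ and stops at $v$ after exactly $i$ steps. Part 3 follows by keeping only the term $i=0$. ∎

### B.2 Proof of Lemma 3.2

Fix $t$, and condition on everything up to the end of the Select step of round $j$. This determines $y_j$, $Z_j$ and $A$.

Both $y_j$ and $y_{j+1}$ satisfy (1) on $U_{j+1}$, and they agree on the nodes frozen in earlier rounds. Apply Lemma 3.1(1) with the live set $U_{j+1}$. It gives numbers $g,g_a\ge0$, determined by the conditioning, such that
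$$y_j(t)=g+\sum_{a\in A}g_a\,y_j(a),\qquad y_{j+1}(t)=g+\sum_{a\in A}g_a\,\hat\pi(a).$$
Hence $y_{j+1}(t)/y_j(t)$ is a convex combination, with fixed weights, of $1$ and the ratios $\hat\pi(a)/y_j(a)$. In particular, every $y_j(t)$ is positive by induction.

By Lemma 3.1(2),
$$\frac{\hat\pi(a)}{y_j(a)}=\frac{K}{\theta_aT_a},$$
where $\theta_a=y_j(a)/Z_j$ is the hit probability of $a$.

Let $\ell\in\{q,-q\}$. The function $z\mapsto z^\ell$ is convex on $(0,\infty)$, and $q\le K/2$. Jensen's inequality and Lemma 2.4 give, under the conditioning,
$$\mathbb E\Big[\Big(\frac{y_{j+1}(t)}{y_j(t)}\Big)^{\ell}\Big]\le e^{2q^2/K}.$$
No independence between the $T_a$ is needed. In a skipped round the ratio is $1$, and the bound holds as well. It follows that
$$X_j=\Big(\frac{y_j(t)}{\pi(t)}\Big)^{\ell}e^{-2q^2j/K}$$
is a nonnegative supermartingale with $X_0=1$.

Suppose $y_j(t)/\pi(t)\notin[1-c,1+c]$ for some $j\le J$. Then the logarithm of this ratio has absolute value at least $c/2$. For one of the two choices of $\ell$,
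$$X_j\ge e^{qc/2-2q^2/\kappa}\ge e^{qc/4}\ge 4n/p.$$
Fact 2.3 and a union bound over the $2n$ pairs $(t,\ell)$ finish the proof. ∎

### B.3 Proof of Lemma 3.3

Condition on the start of a round $j$ that is not skipped. In the Select step, the number of hits on $v\in U_j$ is binomial with mean
$$\mu_v=W_j\,y_j(v)/Z_j\ge2^jm\,y_j(v).$$
Fact 2.2 gives three bounds.

- If $\mu_v\ge2K$, then $v$ is left unselected with probability at most $e^{-K/4}$.
- If $\mu_v\le K/2$, then $v$ is selected with probability at most $e^{-K/6}$.
- If $\mu_v>K/2$, then $4W_j$ fresh trials hit $v$ fewer than $K$ times with probability at most $e^{-K/4}$.

If none of these events occurs, the round freezes every required node, and its Measure step ends within $4W_j$ trials. Since $\kappa\ge6\ln(4n/p)\ge6$, the total failure probability is at most
$$2nJe^{-\kappa J/6}\le2ne^{-\kappa/6}\le p/2.\qquad∎$$

## C Proof of Lemma 4.1

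We may assume that the algorithm never reads the first $d$ rows and never reads an entry twice. Charge $1$ for each entry read, and a further $w$ if that entry is a one. Whether an entry is read is independent of its value, so the expected total charge is at most $2\Lambda$.

Call a column *cheap* if its final charge is at most $dw$. By Markov's inequality, the total charge is at most $dwk/2$ except with probability $4\Lambda/(dwk)$. In that case at least $k/2$ columns are cheap.

Condition on the algorithm's coins and on all its reads and their answers, and suppose that at least $k/2$ columns are cheap. The outputs are now fixed, while the unread random entries remain independent with their original law. In a cheap column $j$, at most $d$ ones have been found, and at least $7dw$ random entries are unread. There are two cases.

- **$\hat S_j>3d$.** With probability at least $(1-1/w)^{8dw}\ge2^{-16d}$, all the unread random entries are zero. Then $S_j\le2d$, so $\hat S_j>3S_j/2$.
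- **$\hat S_j\le3d$.** Form $7d$ disjoint groups of $w$ unread random entries. Each group contains a one with probability $1-(1-1/w)^w\ge\frac12$. With probability at least $2^{-7d}$, all of them do. Then $S_j\ge8d$, so $\hat S_j<S_j/2$.

Each cheap column is thus estimated wrongly with probability at least $2^{-16d}\ge k^{-1/2}$, independently of the other columns. All estimates are correct with conditional probability at most
$$(1-k^{-1/2})^{k/2}\le e^{-\sqrt k/2}.\qquad∎$$

## D Finite Precision

The word-RAM setting of [11] has $O(\log n)$-bit words and $1/\delta\le\mathrm{poly}(n)$. Theorem 1.3 holds there too.

To compute $r$, $Z$ and $\hat\pi$, PushOnce performs polynomially many operations. Each adds nonnegative numbers, or multiplies or divides one by an integer or a constant. For a given history of trials, $O(\log n)$-bit floating-point arithmetic therefore computes these values with relative error $n^{-C}$, for any desired constant $C$. Each trial can likewise be sampled within total variation distance $n^{-C}$ of its exact law.

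Our analysis uses only $2^jmZ_j\le W_j\le2^jmZ_j+2$, which rounded arithmetic can ensure whenever the trial budget $B$ is respected. Couple the rounded execution with an exact one that uses the same $W_j$. For large $C$, all of their at most $B=\mathrm{poly}(n)$ trials agree with probability $1-o(1)$, and their outputs then differ by a factor $1+o(1)$. Running the algorithm with $c/2$ and $p/2$ absorbs both losses.
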